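\documentclass[11pt]{amsart}

\usepackage{mathtools,amssymb}
\usepackage{microtype}
\usepackage[a4paper,top=3cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\HHom}{\mathcal{H}om}
\newcommand{\EExt}{\mathcal{E}xt}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Exceptional collections for the Johnson--Koll\'ar surfaces]
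{Exceptional collections for the Johnson--Koll\'ar surfaces\\ without the McKay correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gugiatti and Rota proved that the canonical stacks of the Johnson--Koll\'ar series of log del Pezzo surfaces carry explicit full exceptional collections. We give a short proof which uses neither the McKay correspondence nor the minimal resolution. A single blow-up embeds the derived category of a smooth del Pezzo surface of degree two into that of the stack. The complement is generated by exceptional torsion sheaves, which can be read off from the equation. The argument applies to every quasismooth member of the series.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Log del Pezzo surfaces are the Fano surfaces with at worst quotient singularities. Johnson and Koll\'ar \cite{JK01} listed those which are quasismooth, wellformed hypersurfaces in a weighted projective space and have anticanonical sheaf $\sO(1)$. Their list consists of 22 sporadic families and one infinite series,
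\begin{equation}\label{eq:series}
X_{8k+4}\subset \PP(2,2k+1,2k+1,4k+1),\qquad k\geq 1 .
\end{equation}

Let $X$ be any quasismooth member of \eqref{eq:series}, and let $\sX$ be its canonical stack, the smooth orbifold with coarse space $X$ and finitely many stacky points. This paper gives a new proof of the main theorem of Gugiatti and Rota \cite[Theorem 1.1]{GR23}.

\begin{thm}[{= (\ref{thm:full})}]\label{thm:main}
The category $D^b(\Coh(\sX))$ has explicit full exceptional collections, each made of $12k+10$ coherent sheaves.
\end{thm}

The proof has two parts. Write $x,y_1,y_2,z$ for the coordinates in \eqref{eq:series}. The formula
\begin{equation}\label{eq:phi}
\varphi=(x^{4k+1}:x^ky_1:x^ky_2:z)
\end{equation}
defines a birational map from $\sX$ to a smooth del Pezzo surface $X'\subset\PP(2,1,1,1)$ of degree two. It becomes a morphism $\gamma\colon\sW\to X'$ on the blow-up $\beta\colon\sW\to\sX$ of the ideal $(x^k,z)$.

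\begin{thm}[{= (\ref{thm:embedding})}]
The functor $\Theta=\mathbf{R}\beta_*\mathbf{L}\gamma^*\colon D^b(\Coh(X'))\to D^b(\Coh(\sX))$ is fully faithful.
\end{thm}

This provides ten objects. In the second part we write down $12k$ sheaves supported on the curve $x=0$, and show that they complete the image of \emph{any} full exceptional collection on $X'$. Their $\Ext$ groups come from Koszul resolutions and line bundles on a weighted projective line. Fullness is proved by building all the line bundles $\sO_\sX(n)$.

\subsection{Related works and further problems}

The proof in \cite{GR23} rests on the theorem of Ishii and Ueda \cite{IU15}, which compares $\sX$ with the minimal resolution $\widetilde X$. That theorem in turn uses $G$-Hilbert schemes, Wunram's special representations and Van den Bergh's tilting bundle. Together with the rationality of $\widetilde X$, it gives the existence of a full exceptional collection \cite[Remark 4.3]{GR23}. To obtain an explicit one, Gugiatti and Rota construct a morphism $\widetilde X\to X'$ through a chain of toric threefolds, and choose a blow-down $X'\to\PP^2$ with the help of a computer enumeration. We need none of these steps. Our collections differ from theirs, but Section \ref{ssec:comparison} shows that $\gamma$ also shortens the way to the original ones.

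The surface $X'$ and its equation were found in \cite[Theorem 4.4]{GR23}; we prove the little that we need about it. The idea of pulling back and pushing forward along a birational correspondence, and of generating the complement by sheaves on the exceptional locus, goes back to Bondal and Orlov \cite{Orl92,BO95}, and to Kawamata \cite{Kaw05,Kaw06} for toric and toroidal stacks. The computation of $\Ext$ groups between skyscraper sheaves is the usual one behind the McKay quiver, as in \cite[\S2]{IU15}.

Exceptional collections on other log del Pezzo stacks are due to Elagin \cite{Ela08} and to Gomez Saltachin \cite{GS26}. The latter treats surfaces with $\frac13(1,1)$ points, by means of \cite{IU15} and of blow-ups of $\PP(1,1,3)$. Simeonov \cite{Sim26} proves homological mirror symmetry for a class of orbifold log Calabi--Yau surfaces, and points out that it remains open for the series \eqref{eq:series}. We do not address this problem, nor the further results of \cite{GR23} on morphism spaces, tilting complexes and moduli.

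\subsection*{Structure of the paper}
Section \ref{sec:prelim} collects elementary facts about $\sX$ and $X'$. Section \ref{sec:functor} studies the functor $\Theta$. In Section \ref{sec:dercat} we define the torsion sheaves and prove Theorem \ref{thm:main}.

\subsection*{Notation and conventions}
The ground field is $\C$, and $D(-)$ stands for $D^b(\Coh(-))$. From now on pull-backs and push-forwards are derived. Throughout,
\[ r=2k+1,\qquad s=4k+1,\qquad\text{so that}\qquad s=2r-1=r+2k . \]

\section{Preliminaries}\label{sec:prelim}

We describe the stack $\sX$ in \ref{ssec:JK}, its curve $x=0$ in \ref{ssec:curve}, and the surface $X'$ in \ref{ssec:dP}.

\subsection{The Johnson--Koll\'ar surfaces}\label{ssec:JK}
The variables $x$, $y=(y_1,y_2)$, $z$ have degrees $2,r,s$. Listing the monomials of degree $4r$ shows that the equation of $X$ is
\[ h=ax^{2r}+x^rh_2(y)+h_4(y)+x^{k+1}h_1(y)z+bxz^2, \]
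where $h_j$ is a binary form of degree $j$. Quasismoothness at the points $(1,0,0,0)$, $(0,0,0,1)$ and $(0,y,0)$ forces $a\neq0$, $b\neq0$ and $h_4=\ell_1\ell_2\ell_3\ell_4$, with pairwise independent linear forms $\ell_i$. We fix one more linear form $\ell(y)$, independent of each $\ell_i$.

Put $R=\C[x,y_1,y_2,z]/(h)$. The smooth stack $[(\Spec R\setminus 0)/\C^\times]$ has only five stacky points, so it is the canonical stack $\sX$. These points are:
\begin{itemize}
\item $p=(0:0:0:1)$, with stabilizer $\mu_s$ and local coordinates $y_1,y_2$. Near $p$, the function $x$ is a unit times $h_4(y)$;
\item $p_i=(x=z=\ell_i=0)$ for $i=1,\dots,4$, with stabilizer $\mu_r$ and local coordinates $x,z$.
\end{itemize}
We use the standard cohomology and Serre duality of weighted projective stacks (see for instance \cite[\S2]{AKO08}). They give $\omega_\sX=\sO(-1)$ and
\begin{equation}\label{eq:cohX}
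H^0(\sO(n))=R_n,\qquad H^1(\sO(n))=0,\qquad H^2(\sO(n))=R_{-1-n}^*.
\end{equation}
By Serre's theorems, an object of $D(\sX)$ which is right orthogonal to every $\sO(n)$ is zero.

\subsection{Sheaves on the curve \texorpdfstring{$x=0$}{x=0}}\label{ssec:curve}
The divisor $C=(x=0)\subset\sX$ is the union of the four curves $c_i=(x=\ell_i=0)$, which meet only at $p$. Each $c_i$ is the weighted projective stack $\PP(r,s)$, with canonical bundle $\sO_{c_i}(-r-s)$. Hence its normal bundle is $\sO_{c_i}(1-r-s)$, and
\begin{equation}\label{eq:cohc}
H^*(\sO_{c_i})=\C,\qquad H^*(\sO_{c_i}(n))=0\quad\text{for } -r-s<n<r,\ n\neq0 .
\end{equation}

Let $\sO_p$ be the structure sheaf of the reduced stacky point $p$, and set
\[ P_t=\sO_p(tr),\qquad t\in\Z . \]
This sheaf depends only on $t$ modulo $s$, and $H^*(P_t)=0$ unless $s$ divides $t$. Since $2r\equiv1\pmod s$, we have $\sO_p(n)=P_{2n}$. There are exact sequences
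\begin{gather}
0\to\sO_{c_i}(n-r)\xrightarrow{\ \ell\ }\sO_{c_i}(n)\to P_{2n}\to0,\label{eq:point}\\
0\to\sO_C(n)\to\textstyle\bigoplus_{i=1}^4\sO_{c_i}(n)\to N_n\to0,\label{eq:branches}
\end{gather}
where $N_n$ is an iterated extension of copies of $P_{2n}$, $P_{2n-1}$ and $P_{2n-2}$. Indeed, on the chart $z=1$ the first map in \eqref{eq:branches} is the injection $\C[y]/(h_4)\to\bigoplus_i\C[y]/(\ell_i)$, which is bijective on forms of degree at least three.

\subsection{The del Pezzo surface of degree two}\label{ssec:dP}
Let $u,v_1,v_2,w$ be coordinates on $\PP(2,1,1,1)$, and let $X'$ be the zero locus of
\[ h'=au^2+uh_2(v)+h_4(v)+uh_1(v)w+buw^2 . \]
The punctured cone over $X'$ is smooth where $u\neq0$, because $h'(1,v,w)=h(1,v,w)$. It is smooth where $u=0$, because $h_4$ has simple roots and $b\neq0$. As $a\neq0$, the surface $X'$ misses $(1:0:0:0)$. So $X'$ is smooth, and by adjunction it is a del Pezzo surface of degree two.

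Choose any presentation $\pi\colon X'\to\PP^2$ as a blow-up of seven points \cite[Chapter 8]{Dol12}, with exceptional curves $L_1,\dots,L_7$. Orlov's blow-up formula \cite{Orl92} gives the standard full exceptional collection
\begin{equation}\label{eq:standard}
\big(\sO,\ \sO(L_1),\dots,\sO(L_7),\ \pi^*\sO(1),\ \pi^*\sO(2)\big).
\end{equation}

Let $Z'=(w=0)\subset X'$. Since $X'$ is smooth and $\sO_{X'}(1)$ is ample, the sheaves $\sO_{X'}(m)$, $m\in\Z$, generate $D(X')$ as a thick subcategory. Therefore so do $\sO_{X'}$ and the sheaves $\sO_{Z'}(j)$, $j\in\Z$.

\section{Construction of the embedding}\label{sec:functor}

In \ref{ssec:blowup} we define $\Theta$ and prove that it is fully faithful. In \ref{ssec:images} we evaluate it on the collection \eqref{eq:standard}.

\subsection{The blow-up and the functor}\label{ssec:blowup}
The substack $B=(x^k=z=0)\subset\sX$ is a complete intersection supported at $p_1,\dots,p_4$. Its blow-up $\beta\colon\sW\to\sX$ is the hypersurface
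\[ x^k\zeta=z\xi \]
in a $\PP^1$-bundle over $\sX$ with fibre coordinates $(\xi:\zeta)$. It has isolated singularities, so it is normal. The exceptional divisor $E$ is the restriction of the $\PP^1$-bundle to $B$. On $\sW$ we write $(n)$ for the twist by $\beta^*\sO(n)$. Then $\xi$ and $\zeta$ are the sections of $\sO(-E)(2k)$ and $\sL=\sO(-E)(s)$ obtained by dividing $x^k$ and $z$ by the equation of $E$.

The sections $x^r\xi^2$ of $\sL^2$ and $\xi y_1,\xi y_2,\zeta$ of $\sL$ have no common zero: where $\zeta=0$ we have $\xi\neq0$ and $z=0$, hence $(x,y)\neq0$. Moreover $h'(x^r\xi^2,\xi y,\zeta)=\xi^4h=0$. We obtain a morphism
\[ \gamma=(x^r\xi^2:\xi y_1:\xi y_2:\zeta)\colon\sW\to X',\qquad \gamma^*\sO(1)=\sL, \]
which resolves \eqref{eq:phi}. It is birational, since it identifies the charts $x\neq0$ and $u\neq0$, both equal to $(h(1,y,z)=0)/\{\pm1\}$.

Smooth points are rational singularities, so a proper birational morphism from a normal surface to a smooth one has derived push-forward $\sO\mapsto\sO$. Applying this to \'etale charts of $\sX$ and to the coarse space of $\sW$ gives
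\begin{equation}\label{eq:rational}
\beta_*\sO_\sW=\sO_\sX,\qquad \gamma_*\sO_\sW=\sO_{X'} .
\end{equation}
Set $\Theta=\beta_*\gamma^*\colon D(X')\to D(\sX)$, and let $Z=(z=0)\subset\sX$.

\begin{thm}\label{thm:embedding}
The functor $\Theta$ is fully faithful. It sends $\sO_{X'}$ to $\sO_\sX$, and $\sO_{Z'}(j)$ to $\sO_Z(jr)$ for every $j\in\Z$.
\end{thm}

\begin{proof}
The first value is \eqref{eq:rational}. The pull-back of $Z'$ is the divisor $\widetilde Z=(\zeta=0)$, which $\beta$ maps isomorphically onto $Z$. On $\widetilde Z$ the section $\xi$ has no zeros, so it identifies $\sO(r)$ with $\sL$. Thus $\gamma^*\sO_{Z'}(j)=\sO_{\widetilde Z}(jr)$, which gives the second value.

By \eqref{eq:rational} and the projection formula, $\gamma^*$ is fully faithful. The map induced by $\Theta$ on morphisms is then
\[ \Ext^*(G,G')=\Ext^*(\gamma^*G,\gamma^*G')\longrightarrow\Ext^*(\beta^*\Theta G,\gamma^*G')=\Ext^*(\Theta G,\Theta G'), \]
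where the arrow is composition with the counit $\beta^*\Theta G\to\gamma^*G$. By Section \ref{ssec:dP}, it suffices to prove bijectivity when $G'=\sO(m)$ and $G$ is $\sO$ or $\sO_{Z'}(j)$. For $G=\sO$ the counit is an isomorphism. For $G=\sO_{Z'}(j)$ it is the restriction map $\sO_{\widetilde Z+E}(jr)\to\sO_{\widetilde Z}(jr)$, which is surjective with kernel $\sO_E(-\widetilde Z)(jr)=\sO_E(E)(jr-s)$. So we need the vanishing of
\begin{equation}\label{eq:key}
\Ext^*\big(\sO_E(E)(jr-s),\sL^m\big)=H^{*-1}\big(E,\sL^m(s-jr)\big).
\end{equation}

The powers of $x$ filter $\sO_E$ with factors $\sO_{\Gamma_i}(-2e)$, where $0\leq e<k$ and $\Gamma_i=[\PP^1/\mu_r]$ is the fibre over $p_i$. The group $\mu_r$ acts trivially on this $\PP^1$, because $2k\equiv s\pmod r$. It also acts trivially on $\sL|_{\Gamma_i}$, which is pulled back from the scheme $X'$. Hence it acts on $\sL^m(s-jr-2e)|_{\Gamma_i}$ with weight $-(2e+1)$ modulo $r$. Since $0<2e+1<r$, the cohomology has no invariants, and \eqref{eq:key} vanishes.
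\end{proof}

\subsection{Images of line bundles}\label{ssec:images}
The map $\varphi$ is regular away from the points $p_i$. For a line bundle $M$ on $X'$, let $\widehat M$ be the unique line bundle on the smooth stack $\sX$ extending $\varphi^*M$. Let $m_i$ be the curve $(u=\ell_i(v)=0)\subset X'$, and let $I_i\subset\sO_\sX$ be the ideal of the component of $B$ at $p_i$.

\begin{lemma}\label{lem:images}
Suppose that $d_i=\deg M|_{m_i}\geq-1$ for all $i$. Then
\[ \Theta(M)=\widehat M\otimes\textstyle\prod_{i=1}^4 I_i^{\max(d_i,0)} . \]
The hypothesis holds for all ten bundles in \eqref{eq:standard}.
\end{lemma}

\begin{proof}
Let $E_i$ be the part of $E$ over $p_i$. The $\PP^1$ over $p_i$ maps isomorphically onto $m_i$, and $E_i$ has degree $-1$ on it. So $\gamma^*M$ and $\beta^*\widehat M(-\sum d_iE_i)$ differ by a divisor which is supported on the $\Gamma_i$ and has degree zero on each. Such a divisor is a rational combination of the $E_i$, hence zero. As for any blow-up of a complete intersection of codimension two, $\beta_*\sO(-dE_i)$ is $I_i^d$ for $d\geq0$ and $\sO$ for $d=-1$. The formula follows. The last claim holds because $\pi^*\sO(1)$ is nef and the $L_j$ are $(-1)$-curves.
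\end{proof}

\section{The derived category of \texorpdfstring{$\sX$}{X}}\label{sec:dercat}

We define the remaining $12k$ objects in \ref{ssec:torsion} and prove fullness in \ref{ssec:full}. Section \ref{ssec:comparison}, which is not needed for the proof, returns to the collections of \cite{GR23}.

\subsection{An exceptional collection of torsion sheaves}\label{ssec:torsion}
We use the sheaves $P_1,\dots,P_{4k-1}$, together with
\begin{align*}
A_{i,t}&=\sO_{c_i}(n_t),\quad n_t=\tfrac{t+1}{2}-r-s\qquad(i=1,\dots,4;\ \ t=1,3,\dots,4k-1),\\
Q&=\coker\big(x^k\colon\sO(-s)\to\sO(-r)\big).
\end{align*}
The $n_t$ are exactly the integers strictly between $-r-s$ and $-s$. They are indexed so that $2n_t\equiv t\pmod s$, which means that $A_{i,t}\simeq\sO_{c_i}(tr)$ near $p$. Put $\sT_t=(A_{1,t},\dots,A_{4,t},P_t)$ for $t$ odd and $\sT_t=(P_t)$ for $t$ even, and define
\begin{equation}\label{eq:T}
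\sT=(\sT_{4k-1},\ \sT_{4k-2},\ \dots,\ \sT_1,\ Q).
\end{equation}
This sequence has $8k+(4k-1)+1=12k$ terms.

\begin{lemma}\label{lem:coh}
For $T\in\sT$ and $m\in\{0,r,s\}$ we have $H^*(T(m))=0$, with the single exception $H^*(Q(r))=\C$.
\end{lemma}

\begin{proof}
The sheaf $P_t(m)$ is $P_t$ or $P_{t+1}$, and $0<t<t+1<s$. For $A_{i,t}$ we have $-r-s<n_t+m<0$, so \eqref{eq:cohc} applies. For $Q$ we use \eqref{eq:cohX}. The spaces $R_0,R_{2k},R_{4k}$ are spanned by $1,x^k,x^{2k}$, so multiplication by $x^k$ gives isomorphisms $R_0\to R_{2k}\to R_{4k}$. The first settles $m=s$, and the dual of the second settles $m=0$. Finally $Q(r)$ is the cokernel of $\sO(-2k)\to\sO$, and $\sO(-2k)$ has no cohomology because $R_{2k-1}=0$.
\end{proof}

\begin{proposition}\label{prop:exc}
The sequence $\sT$ is an exceptional collection, and $\Ext^*(\Theta G,T)=0$ for all $G\in D(X')$ and $T\in\sT$.
\end{proposition}

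\begin{proof}
By Lemma \ref{lem:coh}, each $T\in\sT$ is right orthogonal to $\sO$ and $\sO(-s)$, hence to $\sO_Z$. The supports of $\sO_Z$ and $T$ meet at most in the points $p_i$, near which $\ell$ trivializes $\sO(r)$. So $T$ is right orthogonal to every $\sO_Z(jr)$. The second claim now follows from Theorem \ref{thm:embedding} and Section \ref{ssec:dP}.

For the first claim, let $T,T'\in\sT$, where $T'$ precedes or equals $T$. We show that $\Ext^*(T,T')$ is $\C$ if $T=T'$, and zero otherwise. If $T=Q$, this follows from Lemma \ref{lem:coh} and the long exact sequence
\[ \cdots\to\Ext^d(Q,T')\to H^d(T'(r))\to H^d(T'(s))\to\cdots . \]
Otherwise $T\in\sT_t$ and $T'\in\sT_{t'}$, with $0\leq t'-t\leq4k-2$.

Suppose that $T=A_{i,t}$ and $T'=A_{i,t'}$ lie on the same curve, and put $e=(t'-t)/2$, so that $0\leq e<2k$. The nonzero local Ext sheaves are $\HHom=\sO_{c_i}(e)$ and $\EExt^1=\sO_{c_i}(e+1-r-s)$. We conclude by \eqref{eq:cohc}.

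In all other cases the supports meet only at $p$. Near $p$, the sheaf $T$ is resolved by the Koszul complex of $\ell_i$ or of $(y_1,y_2)$, whose $d$-th term is a sum of copies of $\sO((t-d)r)$. This gives $\EExt^d(T,T')=P_{t'-t+d}^{\oplus\nu_d}$, with the following multiplicities:
\[
\begin{array}{c|cccc}
(T,T') & (P_t,P_{t'}) & (A_{i,t},P_{t'}) & (P_t,A_{i,t'}) & (A_{i,t},A_{j,t'}),\ i\neq j\\ \hline
(\nu_0,\nu_1,\nu_2) & (1,2,1) & (1,1,0) & (0,1,1) & (0,1,0)
\end{array}
\]
Since $0\leq t'-t+d\leq4k<s$, these sheaves have no cohomology unless $t'=t$ and $d=0$. In that case the table forces $T'=P_t$. As $P_t$ is the last term of $\sT_t$, we get $T=T'$ and $\Ext^*(T,T)=\C$.
\end{proof}

\subsection{Fullness}\label{ssec:full}

\begin{thm}\label{thm:full}
For every full exceptional collection $(G_1,\dots,G_{10})$ on $X'$, the sequence
\[ \big(\sT,\ \Theta G_1,\dots,\Theta G_{10}\big) \]
is a full exceptional collection in $D(\sX)$. For the collections \eqref{eq:standard}, its $12k+10$ terms are the sheaves given by \eqref{eq:T} and Lemma \ref{lem:images}.
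\end{thm}

\begin{proof}
The sequence is exceptional by Theorem \ref{thm:embedding} and Proposition \ref{prop:exc}. The triangulated subcategory $\sS$ that it generates is therefore admissible, and in particular closed under direct summands. It contains $\sO$ and all $\sO_Z(jr)$. By Section \ref{ssec:JK}, it is enough to show that $\sS$ contains every $\sO(n)$.

\smallskip
\noindent\textbf{Step 1:} $Q(-r)\in\sS$.
The powers of $x$ filter $Q(-r)$ with factors $\sO_C(-2r-2e)$, $0\leq e<k$. We have $-2r-2e=n_t$ for $t=4(k-e)-1$, and $3\leq t\leq4k-1$. By \eqref{eq:branches}, this factor is generated by the $A_{i,t}$ and $P_t,P_{t-1},P_{t-2}$, which all belong to $\sT$.

\smallskip
\noindent\textbf{Step 2:} $P_t\in\sS$ for all $t$.
Only $P_{4k}$ and $P_0$ are missing from $\sT$. The map $\ell\colon Q(-r)\to Q$ is injective. Its cokernel is supported at $p$, where it is $\C[y]/(\ell,h_4^k)$ twisted by $\sO(-r)$. The composition factors of the cokernel are thus $P_{-1},\dots,P_{-4k}$, that is, $P_{4k},\dots,P_1$, each occurring once. Hence $P_{4k}\in\sS$.

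Next, the injections
\[ \sO\xleftarrow{\ z\ }\sO(-s)\xrightarrow{\ x^k\ }\sO(-r)\xleftarrow{\ z\ }\sO(-r-s)\xrightarrow{\ x^k\ }\sO(-2r) \]
have cokernels $\sO_Z$, $Q$, $\sO_Z(-r)$, $Q(-r)$, all in $\sS$. So $\sS$ contains the Koszul complex $\sO(-2r)\to\sO(-r)^{\oplus2}\to\sO$ of $(y_1,y_2)$. Since $y_1,y_2$ are local coordinates at $p$, this complex has $\sO_p=P_0$ as a direct summand.

\smallskip
\noindent\textbf{Step 3:} $\sO(n)\in\sS$ for all $n$.
The integers $n_t$ represent all residues modulo $r$ except $-s\equiv1$. By Step 2, \eqref{eq:point} and \eqref{eq:branches}, the cokernel $\sO_C(n)$ of $x\colon\sO(n-2)\to\sO(n)$ lies in $\sS$ whenever $n\not\equiv1\pmod r$. Hence, for each $j$, the category $\sS$ contains either all or none of the line bundles in
\[ \Lambda_j=\{\sO(jr+2e)\mid -k\leq e\leq k\}. \]
Now $\sO(jr)\in\Lambda_j$ and $\sO(jr-s)=\sO((j-1)r-2k)\in\Lambda_{j-1}$, and the map $z$ between them has cokernel $\sO_Z(jr)\in\sS$. So $\Lambda_j\subset\sS$ if and only if $\Lambda_{j-1}\subset\sS$. As $\sO\in\Lambda_0$ lies in $\sS$, so do all the $\Lambda_j$. Since $r=2k+1$, every $\sO(n)$ belongs to one of them.
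\end{proof}

\subsection{The collections of Gugiatti and Rota}\label{ssec:comparison}
Let $\widetilde X$ be the minimal resolution of $X$. Ishii and Ueda construct a fully faithful functor $\Phi\colon D(\widetilde X)\to D(\sX)$ and an exceptional collection $\mathbf e$ of sheaves at the stacky points such that $D(\sX)=\langle\mathbf e,\Phi D(\widetilde X)\rangle$ \cite[Theorem 1.4, Proposition 8.1]{IU15}. The collections of \cite[\S5.1]{GR23} are defined in these terms: they are $(\mathbf e,\Phi(\sigma))$, with $\sigma$ as in \eqref{eq:sigma} below. For completeness, we derive $\sigma$ from $\gamma$, without toric threefolds or a computer.

Over the $\frac1s(1,1)$ point $p$ lies a $(-s)$-curve $F$. Over the $\frac1r(1,k)$ point $p_i$ lies a chain $C_{i,0},\dots,C_{i,k-1}$ with self-intersections $-3,-2,\dots,-2$. The strict transform $C_{i,k}$ of $c_i$ joins $C_{i,k-1}$ to $F$. Subtracting from $c_i^2$ the contributions of $p$ and $p_i$, we find
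\[ C_{i,k}^2=\frac{1-r-s}{rs}-\frac1s-\frac{r-2}{r}=-1 . \]
On coarse spaces, $\beta$ is the weighted blow-up of the $p_i$ with weights $\frac1r(1,k)$, which extracts the curves $C_{i,0}$. So $\gamma$ induces a birational morphism $\tau\colon\widetilde X\to X'$. It identifies $(x\neq0)$ with $(u\neq0)$ and maps $C_{i,0}$ onto $m_i$. Hence it contracts exactly $F$ and the $C_{i,j}$ with $j\geq1$, all to $q=(0:0:0:1)$. By the self-intersections, it does so by blowing down $C_{i,k},\dots,C_{i,1}$ for each $i$, and then $F$. The total transforms of the exceptional curves of these blow-ups are $\Delta=F+\sum_{i,j}jC_{i,j}$ and $\Delta_{i,l}=\sum_{j\geq l}C_{i,j}$, for $1\leq l\leq k$.

The Weyl group of $X'$ permutes the sets of seven disjoint $(-1)$-curves, and is transitive on the $56$ $(-1)$-curves \cite[\S8.2]{Dol12}. Each such curve thus lies in one eighth of these sets, and at least half of the sets avoid $m_1,\dots,m_4$. Let $\pi$ contract one of those. Then no $L_j$ passes through $q$: the divisor $(u=0)=\sum m_i$ has multiplicity four at $q$, but degree two on $L_j$. For any full exceptional collection $\sigma_{\PP^2}$ on $\PP^2$, Orlov's formula now gives the full exceptional collection
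\begin{equation}\label{eq:sigma}
\sigma=\Big(\tau^*\pi^*\sigma_{\PP^2},\ \sO_{L_1},\dots,\sO_{L_7},\ \sO_\Delta,\ (\sO_{\Delta_{i,1}},\dots,\sO_{\Delta_{i,k}})_{i=1,\dots,4}\Big)
\end{equation}
on $\widetilde X$.

\end{document}
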